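\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\GL}{\widehat{GL}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vir}{Vir}

\begin{document}
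\title[Irreducible Harish-Chandra modules]{Classification of irreducible Harish-Chandra modules over the Witt and Virasoro hyperalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>3$, and let $\U$ be the hyperalgebra of the formal automorphism group of a $d$-dimensional torus. This is the divided power analogue of the enveloping algebra of the Witt algebra. We classify the irreducible $\U$-modules with finite dimensional weight spaces, for every $d\geq1$. The nontrivial bounded ones are the socles of tensor modules, and correspond bijectively to pairs formed by a point of $\Z_p^d/\Z^d$ and a nontrivial finite dimensional irreducible module over the hyperalgebra of $GL_d$. The unbounded ones are of highest weight type. We also solve the problem for the Virasoro hyperalgebra. Thus the theorems of Mathieu and of Billig and Futorny have analogues in positive characteristic.
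\end{abstract}

\vskip 5pt
\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B50, 17B66, 17B68, 14L05

\section{Introduction}

Let $d\geq1$, let $A=k[t_1^{\pm1},\dots,t_d^{\pm1}]$, and let $W=\Der(A)$ be the Witt algebra. It is the Lie algebra of the formal group $G$ of automorphisms of $A$. Representations of $G$ are modules over its hyperalgebra $\U$. In characteristic zero $\U$ is the enveloping algebra of $W$. In characteristic $p$ it is an algebra of divided powers, and it is not generated by $W$.

In characteristic zero the irreducible Harish-Chandra modules, that is, the irreducible weight modules with finite dimensional weight spaces, are known. In 1992 Mathieu \cite{M} classified them for the Virasoro algebra, proving a conjecture of Kac. For arbitrary $d$, tensor modules were introduced by Shen \cite{Sh1} and Larsson \cite{La}, and modules of highest weight type go back to Berman and Billig \cite{BB}. Billig and Futorny \cite{BF} proved that these two constructions account for everything. They used the dichotomy of Mazorchuk and Zhao \cite{MZ}, and they covered each bounded module by a module with a compatible action of $A$, a class described in \cite{E,B}. Liu and Zhao \cite{LZ} treated bounded modules over the derivations of a rational quantum torus, with the center of the quantum torus in the role of $A$.

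Much less is known in characteristic $p$. Borcherds \cite{Bo} constructed a formal group law for the Virasoro algebra over $\Z$, and the Virasoro group ind-scheme appears in recent work of Dhillon and Losev \cite{DL}. Positive energy modules over modular Virasoro vertex algebras are studied in \cite{DR,JLM}, and finite dimensional modules over hyper loop algebras in \cite{JM}. For truncated polynomial rings, the irreducible representations of the restricted Lie algebra of derivations and of the automorphism group scheme are studied in \cite{Sh2,N,Se}. To our knowledge, the irreducible Harish-Chandra modules over $\U$ have not been classified, even for $d=1$.

We classify them here for all $d$ and all $p>3$, and we do the same for the Virasoro central extension. See Theorems \ref{bounded}, \ref{main} and \ref{vir}. The parameters are now $p$-adic, and Frobenius twists occur. We do not treat $p=2,3$, and we compute characters only for the bounded modules.

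The arguments of \cite{BF} do not carry over. They rest on Mathieu's theorem and on dividing by eigenvalues of a generic element of the Cartan subalgebra, whereas in characteristic $p$ the Lie algebra sees weights only modulo $p$. We use instead that the bracket of $W$ is linear over $Z=k[t_1^{\pm p},\dots,t_d^{\pm p}]$. Working over such a smaller Laurent polynomial ring is the device of \cite{LZ}. In our situation it provides a large family of commuting operators. A Nullstellensatz argument shows that these operators cannot all be nilpotent (Lemma \ref{key}). It follows that a bounded module has a quotient supported at finitely many points of the torus. Since $G$ moves these points independently, there is only one point, and this yields an embedding into a tensor module. Lemma \ref{key} also controls the supports of unbounded modules.

From now on $k$ is algebraically closed of characteristic $p>3$. We write $\Z_p$ for the $p$-adic integers, $\Lambda$ for $\Z^d$, and $\|\cdot\|$ for the maximum norm on $\R^d$. The standard bilinear form on $k^d$ is $(\cdot|\cdot)$. Elements of $\Z_p^d$ are reduced modulo $p$ when they are used as vectors in $k^d$.

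\section{Notation and the main results}

We first define the algebras and modules involved, and then state the classification.

For $w\in k^d$ and $m\in\Lambda$ put $D(w,m)=t^m\sum_iw_it_i\frac{\partial}{\partial t_i}$ and $W_m=\{D(w,m)\mid w\in k^d\}$. Then $W=\bigoplus_mW_m$ and
\begin{equation}\label{bracket}
[D(u,a),D(w,b)]=D\big((u|b)w-(w|a)u,\ a+b\big).
\end{equation}

A \emph{test algebra} is a finite dimensional commutative local $k$-algebra $R$. Its maximal ideal is denoted by $R_+$. Let $G(R)$ be the group of $R$-algebra automorphisms of $R\otimes A$ that are the identity modulo $R_+$. Writing $g(t_i)=t_i(1+\epsilon_i)$, we get a bijection $g\mapsto\sum_i\epsilon_it_i\frac{\partial}{\partial t_i}$ from $G(R)$ onto $R_+\otimes W$.

Call a subgroup functor $K\subset G$ \emph{linear} if $K(R)$ corresponds to $R_+\otimes\fk$ for a subspace $\fk\subset W$ defined over $\F_p$. A basis of $\fk$ defined over $\F_p$ gives coordinates on $K$. Let $\epsilon^{\mathbf r}$ run over the monomials in these coordinates. Evaluation on truncated polynomial algebras shows that, for any vector space $E$, a natural map $K(R)\to R\otimes E$ is given by a unique formal series $\sum_{\mathbf r}\epsilon^{\mathbf r}c_{\mathbf r}$ with $c_{\mathbf r}\in E$.

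\begin{definition}
The \emph{hyperalgebra} of $K$ is the space with basis $\{\delta_{\mathbf r}\}$ and with the unique product for which $g\mapsto\sum\epsilon^{\mathbf r}(g)\otimes\delta_{\mathbf r}$ is multiplicative. The \emph{Witt hyperalgebra} $\U$ is the hyperalgebra of $G$.
\end{definition}

A module $M$ over the hyperalgebra is the same thing as a family of $R$-linear actions of $K(R)$ on $R\otimes M$, natural in $R$. We also call it a $K$-module. The hyperalgebra is a Hopf algebra whose primitive elements form $\fk$. Hence $M$ is a restricted $\fk$-module, and $gXg^{-1}$ acts on $R\otimes M$ as $\Ad_gX$ for $g\in K(R)$ and $X\in\fk$. In particular $\fk M$ and the invariants $M^\fk$ are $K$-submodules.

Raising all coordinates to the $p$-th power is an endomorphism $\Fr$ of $K$. The pullback of $M$ along $\Fr^r$ is the Frobenius twist $M^{(r)}$. By adjoining $p$-th roots to $R$ we see that
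\begin{equation}\label{lift}
\parbox{0.8\textwidth}{any finitely many elements of $K(R)$ lie in $\Fr(K(R'))$ for some test algebra $R'\supset R$.}
\end{equation}

\begin{lemma}\label{twist}
If $\fk M=0$, then $M=M'^{(1)}$ for a unique $K$-module $M'$. Every nontrivial $K$-module is uniquely of the form $M'^{(r)}$ with $\fk M'\neq0$.
\end{lemma}

\begin{proof}
Let the action be $\rho=\sum\epsilon^{\mathbf r}c_{\mathbf r}$. If $\fk M=0$, the kernel of $K(R[\delta]/(\delta^2))\to K(R)$ acts trivially, so all partial derivatives of $\rho$ vanish. Thus $\rho=\rho'\circ\Fr$ with $\rho'=\sum\epsilon^{\mathbf r}c_{p\mathbf r}$, and $\rho'$ is multiplicative by \eqref{lift}. Iteration stops unless $\rho$ is constant.
\end{proof}

For a subsemigroup $S\subset\Lambda$, the space $\bigoplus_{m\in S}W_m$ defines a linear subgroup $G_S$, with hyperalgebra $\U_S$. For $y\in R_+$ let $x_{i,m}(y)$ send $t_i$ to $t_i(1+yt^m)$ and fix the other variables. It acts as $\sum_ry^re_{i,m}^{(r)}$ for certain $e^{(r)}_{i,m}\in\U$. If $J$ is an ideal with $JR_+=0$, the kernel of $G_S(R)\to G_S(R/J)$ is the additive group $J\otimes\bigoplus_{m\in S}W_m$. By induction on $\dim R$, the $x_{i,m}(y)$ with $m\in S$ generate $G_S(R)$. So the corresponding $e^{(r)}_{i,m}$ generate $\U_S$.

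The group $H=G_{\{0\}}$ is the formal torus, $H(R)=(1+R_+)^d$. Each $\nu\in\Z_p^d$ defines a character $\eta\mapsto\eta^\nu$ of $H$ through the binomial series. Let $M_\nu$ be the corresponding eigenspace in a module $M$, and put $\supp M=\{\nu\mid M_\nu\ne0\}$.

\begin{definition}
A module $M$ is a \emph{weight module} if $M=\bigoplus_\nu M_\nu$. It is a \emph{Harish-Chandra module} if in addition every $M_\nu$ is finite dimensional, and it is \emph{bounded} if these dimensions are bounded.
\end{definition}

Since $\eta x_{i,m}(y)\eta^{-1}=x_{i,m}(\eta^my)$, the element $e^{(r)}_{i,m}$ maps $M_\nu$ to $M_{\nu+rm}$. By \eqref{lift}, a Frobenius twist does not change the submodules or the property of being a weight module, and it multiplies the weights by $p$.

Now we introduce tensor modules. Fix $0\le n\le d$ and put
$$\Gamma=\Z^n\times0\subset\Lambda,\qquad A_\Gamma=k[\Gamma],\qquad \g=\bigoplus_{m\in\Gamma}W_m.$$
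We shall need $n=d$ and $n=d-1$. Let $\GL_n(R)=1+M_n(R_+)$. Its hyperalgebra is the usual one of $GL_n$. By highest weight theory \cite[Part II]{J}, its finite dimensional irreducible modules are the irreducible rational $GL_n$-modules tensored with the characters $\det^c$, $c\in\Z_p$.

For $g\in G_\Gamma(R)$ let $J_g$ be the $n\times n$ matrix with $(i,j)$ entry $g(t_j)^{-1}t_i\frac{\partial}{\partial t_i}g(t_j)$. Then $J_{gg'}=J_g\,g(J_{g'})$. For $\mu\in\Z_p^d$ and a finite dimensional irreducible $\GL_n$-module $(V,\rho)$, the \emph{tensor module} is $T(\mu,V)=t^\mu A_\Gamma\otimes V$ with the action
\begin{equation}\label{tensor}
g(t^\nu\otimes v)=t^\nu\prod_{i=1}^d(1+\epsilon_i)^{\nu_i}\cdot\rho(J_g)v,\qquad \nu\in\mu+\Gamma.
\end{equation}
The series involved are finite by nilpotency. The Lie algebra $\g$ acts by
\begin{equation}\label{lie}
D(w,a)(t^\nu\otimes v)=t^{\nu+a}\otimes\big((w|\nu)+(a_iw_j)_{i,j\le n}\big)v.
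\end{equation}
Call $(\mu,V)$ \emph{admissible} if $V$ is nontrivial or $\mu_i\ne0$ for some $i>n$.

\begin{theorem}\label{bounded}
If $(\mu,V)$ is admissible, then $T(\mu,V)$ has a unique irreducible submodule $L(\mu,V)$. These modules are exactly the nontrivial irreducible bounded $\U_\Gamma$-modules. Moreover $L(\mu,V)\cong L(\mu',V')$ if and only if $\mu-\mu'\in\Gamma$ and $V\cong V'$.
\end{theorem}

Let $\ell:\Lambda\to\Z$ be a surjective homomorphism. The sets $\{\ell<0\}$, $\ker\ell$ and $\{\ell>0\}$ define subgroups $G^-,G^0,G^+$, with hyperalgebras $\U^-,\U^0,\U^+$. By induction on $\dim R$, multiplication $G^-\times G^0\times G^+\to G$ is bijective. Hence $\U\cong\U^-\otimes\U^0\otimes\U^+$.

Let $E$ be a weight $\U^0$-module supported in one coset of $\ker\ell$, and let $G^+$ act trivially on it. Denote by $\LL_\ell(E)$ the quotient of $\U\otimes_{\U^0\U^+}E$ by the largest submodule that meets $E$ trivially. If $E$ is irreducible, this is the unique irreducible quotient. In a suitable basis of $\Lambda$ we have $\ker\ell=\Z^{d-1}\times0$, so Theorem \ref{bounded} lists the irreducible bounded $\U^0$-modules.

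\begin{theorem}\label{main}
Up to isomorphism, and without repetition, the irreducible Harish-Chandra $\U$-modules are:
\begin{itemize}
\item[(a)] the trivial module;
\item[(b)] the modules $L(\mu,V)$, where $\mu\in\Z_p^d/\Z^d$ and $V$ is a nontrivial finite dimensional irreducible $\GL_d$-module;
\item[(c)] the modules $\LL_\ell(E)$, where $\ell:\Lambda\to\Z$ is surjective and $E$ is a nontrivial irreducible bounded $\U_{\ker\ell}$-module.
\end{itemize}
\end{theorem}

For $d=1$ let $g^\flat$ be the compression of $g\in G(R)$ to $R\otimes k[t]$ along $R\otimes t^{-1}k[t^{-1}]$. The operator $g^\flat g'^\flat((gg')^\flat)^{-1}$ differs from $1$ by an operator of finite rank, and its determinant is the usual $2$-cocycle. It defines a central extension $\widetilde G(R)=(1+R_+)\times G(R)$. The Lie algebra $\Vir$ of $\widetilde G$ has the bracket
$$[e_a,e_b]=(b-a)e_{a+b}+\delta_{a+b,0}\tfrac{a^3-a}{6}\,\mathbf c.$$
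The cocycle is defined over $\F_p$ and equals $1$ if either argument lies in $H$. So the preceding definitions and Lemma \ref{twist} apply to $\widetilde G$, with one more coordinate. Its hyperalgebra $\widetilde\U$ is the \emph{Virasoro hyperalgebra}.

\begin{theorem}\label{vir}
An irreducible Harish-Chandra $\widetilde\U$-module is a highest weight module, a lowest weight module, or a module $L(\mu,V)$ on which the central subgroup $1+R_+$ acts trivially.
\end{theorem}

The modules in Theorem \ref{main}(b) can be described explicitly. By Steinberg's theorem \cite[II.3.17]{J} we may write $V=(V_0\otimes V_1^{(1)})^{(r)}$. Here $V_1$ is irreducible, and $V_0$ is a nontrivial irreducible rational module whose highest weight $\lambda$ satisfies $0\le\lambda_i-\lambda_{i+1}<p$ and $0\le\lambda_d<p$. Modulo $\Lambda$ we may write $\mu=p^r\mu'$.

\begin{corollary}\label{explicit}
We have $L(\mu,V)\cong L(\mu',V_0\otimes V_1^{(1)})^{(r)}$. Suppose $r=0$. If $V_0$ is not an exterior power of $k^d$, then $L(\mu,V)=T(\mu,V)$. If $V_0=\bigwedge^ik^d$ with $1\le i\le d$, then
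$$L(\mu,V)=\bigoplus_{\nu\in\mu+\Lambda}t^\nu\otimes\Big(\nu\wedge{\textstyle\bigwedge^{i-1}}k^d\Big)\otimes V_1^{(1)}.$$
\end{corollary}

\section{Proof of Theorem \ref{bounded}}

The case $n=0$ is clear, so let $n\geq1$. Put $Z=k[p\Gamma]$. By \eqref{bracket}, the bracket of $\g$ is $Z$-bilinear. Also $\g$ is a finitely generated $Z$-module, and $G_\Gamma(R)$ preserves $R\otimes Z$. We identify the maximal ideals of $Z$ with the points $\zeta\in(k^\times)^n$. Let $\fn\subset Z$ and $\fm\subset A_\Gamma$ be the maximal ideals of the point $\mathbf 1=(1,\dots,1)$.

Fix $u\in k^d$ with coordinates linearly independent over $\F_p$, and put
$$h=D(u,0),\qquad h_m=t^mh,\qquad \omega_m=h_mh_{-m}\qquad(m\in p\Gamma).$$
The $h_m$ commute with each other, and
\begin{equation}\label{ad}
[zh,X]=(u|a)\,zX\qquad(z\in Z,\ X\in W_a,\ a\in\Gamma).
\end{equation}
The scalar $(u|a)$ is nonzero if $a\notin p\Gamma$.

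\begin{lemma}\label{br}
For each $c\in\Gamma$ there is a coset of $p\Gamma$ whose elements $a$ satisfy $a\notin p\Gamma$, $c-a\notin p\Gamma$ and $[W_a,W_{c-a}]=W_c$.
\end{lemma}

\begin{proof}
Write $c\equiv js\pmod{p\Gamma}$ with $s\notin p\Gamma$ and $j\in\{0,1\}$. Let $a\equiv-s$, and choose $u'$ with $(u'|s)=1$. Then
$$[D(u',a),D(w,c-a)]=D\big((j+1)w+(w|s)u',\,c\big).$$
The eigenvalues of this linear map of $w$ lie in $\{j+1,j+2\}$, so they are nonzero.
\end{proof}

We record two consequences. First, by $Z$-bilinearity,
\begin{equation}\label{cofinite}
\parbox{0.8\textwidth}{if a subalgebra of $\g$ contains $I_XX$, with $I_X\subset Z$ an ideal of finite codimension, for every $X\in W_a$ with $a\notin p\Gamma$, then it contains $I\g$ for an ideal $I$ of finite codimension.}
\end{equation}
Second, $\g$ is finitely generated by Lemma \ref{br} and \eqref{ad}, and it is generated by finitely many brackets $[X,Y]$ with $X\in W_a$, $Y\in W_b$ and $a,b,a+b\notin p\Gamma$. Fix such brackets, and let $Q$ be the finite set of all the resulting elements $0,a,b,a+b$.

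\begin{lemma}\label{key}
For every $N\geq1$ there is an integer $C=C(N)\geq1$ with the following property. Let $M$ be a weight $\U_\Gamma$-module with $M^\g=0$, let $\nu\in\supp M$ and let $m\in p\Gamma$. If $\dim M_{\nu+q+jm}\le N$ for all $q\in Q$ and $|j|\le C$, then $\omega_m$ is not nilpotent on $\sum_{q\in Q}M_{\nu+q}$.
\end{lemma}

\begin{proof}
For nonzero $\alpha,\beta\in k$, consider the ideal of $k[x_1,y_1,x_2,y_2,x_3,y_3]$ generated by
\begin{gather*}
(x_iy_i)^N\quad(i=1,2,3),\\
(x_1-x_2)(y_1-y_2)-\alpha^2,\qquad(x_2-x_3)(y_2-y_3)-\beta^2.
\end{gather*}
At a common zero, each of the three points $(x_i,y_i)$ lies on a coordinate axis, and no axis contains two consecutive points. So the first and third points lie on the same axis. By the Nullstellensatz, some power $\Delta^r$ of $\Delta=(x_1-x_3)(y_1-y_3)$ is a combination of the generators. Choose one $r$, and a bound $C$ for the degrees of the coefficients, that serve the finitely many pairs $(\alpha,\beta)=((u|a),(u|b))$ with $a,b\in\Gamma\setminus p\Gamma$.

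Suppose that $\omega_m$ is nilpotent on every $M_{\nu+q}$. Since $\omega_m^{i+j}=h_m^j\omega_m^ih_{-m}^j=h_{-m}^j\omega_m^ih_m^j$ for $j\geq0$, it is nilpotent on every $M_{\nu+q+jm}$, $j\in\Z$. Hence $\omega_m^N$ vanishes on these spaces for $|j|\le C$.

Let $[X,Y]$ be one of the chosen brackets. Define a linear map $\Theta$ from the polynomial ring to $\operatorname{Hom}(M_\nu,M)$ by
$$\Theta\Big(\prod_{i=1}^3F_i(x_i,y_i)\Big)=F_1(h_m,h_{-m})\,X\,F_2(h_m,h_{-m})\,Y\,F_3(h_m,h_{-m}).$$
By \eqref{ad} we have $[h_m,[h_{-m},X]]=(u|a)^2X$, and similarly for $Y$. So $\Theta$ kills all multiples of the last two generators. It also kills $(x_iy_i)^NF$ whenever $\deg F\le C$. Therefore $\Theta(\Delta^r)=0$, which says that $(\ad h_m\ad h_{-m})^r(XY)$ vanishes on $M_\nu$.

The same holds for $YX$. Subtracting, we get $(u|a+b)^{2r}[X,Y]M_\nu=0$. The chosen brackets generate $\g$, so $M_\nu\subset M^\g=0$, a contradiction.
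\end{proof}

In the next three lemmas $M$ is an irreducible bounded $\U_\Gamma$-module with $\g M\neq0$. Thus $\g M=M$ and $M^\g=0$.

\begin{lemma}\label{eigen}
There are a nonzero linear form $f$ on $M$ and a function $\chi:p\Gamma\to k$ such that $f\circ h_m=\chi(m)f$ for all $m\in p\Gamma$, and such that $\chi(m_i)\chi(-m_i)\neq0$ for some linearly independent $m_1,\dots,m_n$.
\end{lemma}

\begin{proof}
Fix $\nu\in\supp M$. The commuting operators $\omega_m$ have finitely many systems of joint eigenvalues $\gamma:p\Gamma\to k$ on $\sum_{q\in Q}M_{\nu+q}$. By Lemma \ref{key}, every $m$ satisfies $\gamma(m)\ne0$ for one of them. A lattice is not covered by finitely many proper subspaces. So some $\gamma$ is nonzero at $n$ independent elements $m_1,\dots,m_n$.

Let $M'\subset M$ be the joint generalized eigenspace of the $\omega_{m_i}$ for the eigenvalues $\gamma(m_i)$. It is a nonzero graded direct summand of $M$ for the action of all the $h_m$, and each $h_{m_i}$ is bijective on it. Hence $M'$ is free of finite rank over $k[h_{m_1}^{\pm1},\dots,h_{m_n}^{\pm1}]$. The quotient $M'/\sum_i(h_{m_i}-1)M'$ is therefore nonzero and finite dimensional. A joint eigenvector of the $h_m$ in its dual gives $f$, and $\chi(m_i)\chi(-m_i)=\gamma(m_i)$.
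\end{proof}

\begin{lemma}\label{local}
There is an ideal $I\subset Z$ of finite codimension with $f(I\g M)=0$.
\end{lemma}

\begin{proof}
Fix $X\in W_a$ with $a\notin p\Gamma$, and put $\alpha=(u|a)$. Let $I_\nu$ be the largest ideal of $Z$ with $f(I_\nu XM_\nu)=0$. The annihilator of $f$ in $\g$ is a subalgebra. So by \eqref{cofinite} it suffices to prove that $\bigcap_\nu I_\nu$ has finite codimension.

Put $s_m=\chi(m)-\alpha t^m\in Z$. By \eqref{ad},
$$f\big((zX)h_mv\big)=f\big((s_mzX)v\big)\qquad(z\in Z,\ v\in M).$$
Hence $s_mI_{\nu+m}\subset I_\nu$. Moreover, if a nonzero polynomial $\phi$ annihilates $\omega_{m_i}$ on $M_\nu$, then $\phi(s_{m_i}s_{-m_i})\in I_\nu$. Now $s_{m_i}s_{-m_i}$ is a nonconstant Laurent polynomial in $t^{m_i}$. So each $I_\nu$ has finite codimension.

Let $\fb_m$ be the ideal generated by all products $s_{l_1}\cdots s_{l_j}$ with $j\geq1$ and $l_1+\dots+l_j=m$. Then $\fb_mI_{\nu+m}\subset I_\nu$ and $\fb_m\fb_{m'}\subset\fb_{m+m'}$.

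\smallskip
\noindent{\bf Claim:} $\fq^2Z_\fq\subset\fb_mZ_\fq$ for every maximal ideal $\fq$ of $Z$ and every $m\in p\Gamma$.

Let $\fq$ correspond to $\zeta$, and put $\xi_l=\zeta^{-l}t^l-1$ for $l\in p\Gamma$. In $Z_\fq$ the element $s_l$ is either a unit or a nonzero scalar multiple of $\xi_l$. Hence $\xi_l\xi_{m-l}\in\fb_mZ_\fq$. Modulo $\fq^2$ the $\xi_l$ are additive in $l$ and span $\fq/\fq^2$. Therefore
$$\xi_l\xi_{m-l}+\xi_{-l}\xi_{m+l}\equiv-2\xi_l^2\pmod{\fq^3},$$
and these squares span $\fq^2/\fq^3$. Nakayama's lemma proves the Claim.

\smallskip
In particular each $\fb_m$ has a finite zero set. Let $\Sigma$ be the union of these sets as $m$ runs over finitely many semigroup generators of $p\Gamma$. Then $\Sigma$ contains the zero set of every $\fb_m$. By the Claim, $\fb=\prod_{\fq\in\Sigma}\fq^2$ lies in every $\fb_m$. So $\fb I_{\nu+m}\subset I_\nu$ for all $\nu$ and $m$. The support of $M$ meets only finitely many cosets of $p\Gamma$, and the lemma follows.
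\end{proof}

\begin{lemma}\label{point}
The space $\overline M=M/\fn\g M$ is nonzero and finite dimensional.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $M/I\g M$ is a nonzero module over the restricted enveloping algebra of $\g/I\g$, which is finite dimensional. So it has an irreducible quotient $E$, and $E$ is nontrivial because $\g M=M$.

The elements of $\sqrt I\,\g$ are $Z$-linear maps $A\to\sqrt IA$, so they are $p$-nilpotent modulo $I\g$. By Engel's theorem this ideal annihilates $E$. Thus $E=E_1\otimes\dots\otimes E_s$ with $s\geq1$, where $E_j$ is a nontrivial irreducible restricted module over $\g/\fq_j\g$ and the $\fq_j$ are distinct maximal ideals. Let $\zeta_j$ be the corresponding points.

The element $h$ is diagonalizable on $E_j$, and it is nonzero there by \eqref{ad} and Lemma \ref{br}. Choose a nonzero eigenvalue $\lambda_j$. We obtain a nonzero linear form $f'$ on $M$ with
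$$f'\circ(zh)=\chi'(z)f',\qquad\chi'(z)=\sum_j\lambda_jz(\zeta_j)\qquad(z\in Z).$$

Suppose $s\geq2$. Choose $\theta\in Z$ equal to $1$ at $\zeta_1$ and to $0$ at the other $\zeta_j$. By linear independence of characters of a semigroup, there is $m\in p\Gamma$ with first coordinate $b>0$ such that $\beta_-\ne0$, where $\beta_\pm=\sum_{j\geq2}\lambda_j\zeta_j^{\pm m}$.

Let $R=k[y]/(y^r)$, and let $g\in G_\Gamma(R)$ send $t_1$ to $t_1(1+y\theta)$ and fix the other variables. Since $\theta\in Z$, the automorphism $g$ commutes with $h$, so $\Ad_g(zh)=g(z)h$. Hence $(f'\circ g)\circ(zh)=\chi'(g(z))\,f'\circ g$. In particular $(f'\circ g)\circ\omega_m=\pi\cdot f'\circ g$, where
$$\pi=\big(\lambda_1\zeta_1^m(1+y)^b+\beta_+\big)\big(\lambda_1\zeta_1^{-m}(1+y)^{-b}+\beta_-\big).$$
Take a weight vector $v$ with $f'(v)\neq0$ and a nonzero polynomial $\phi$ with $\phi(\omega_m)v=0$. As $f'(gv)$ is a unit, $\phi(\pi)=0$ in $R$. This holds for all $r$, so $\phi(\pi)=0$ in $k[[y]]$. But $\pi$ is a nonconstant Laurent polynomial in $1+y$, a contradiction.

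Therefore $s=1$ and $\fq_1\g M\neq M$. Let $\supp M\subset\mu+\Gamma$. The linear automorphism of $M$ that multiplies $M_{\mu+m}$ by $\zeta_1^m$ carries $\fq_1\g M$ onto $\fn\g M$. So $\overline M\ne0$.

On $\overline M$ every $h_m$ acts as $h$. Hence if $(u|\nu)\ne0$, the spaces $M_\nu$ and $M_{\nu+m}$ have the same image in $\overline M$ for all $m\in p\Gamma$. So the sum $B$ of the eigenspaces of $h$ in $\overline M$ with nonzero eigenvalues is finite dimensional. By Lemma \ref{br}, $\overline M=\g\overline M=\sum_{a\notin p\Gamma}W_a\overline M$. Thus the kernel of $h$ lies in $\g B$, which is finite dimensional because $\g/\fn\g$ is.
\end{proof}

Let $P\subset G_\Gamma$ be the linear subgroup defined by $\fp=\fm\g$. Then $G_\Gamma=PH$. The map $g\mapsto J_g(\mathbf1)$ is a homomorphism $P\to\GL_n$. It has the section given by $t_j\mapsto1+\sum_{i\le n}a_{ij}(t_i-1)$ for $j\le n$, through which we regard $\GL_n$ as a subgroup of $P$. Its kernel $P^+$ is linear, and the Lie algebra $\fp^+$ of $P^+$ consists of the $X\in\fp$ with $X(A_\Gamma)\subset\fm^2$.

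\begin{lemma}\label{stab}
The group $P^+$ acts trivially on every finite dimensional irreducible $P$-module $(V,\rho)$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{twist}, $\rho|_{P^+}=\rho'\circ\Fr^r$, where the differential $\psi:\fp^+\to\operatorname{End}V$ of $\rho'$ is nonzero. By \eqref{lift} we have $\rho(g)\rho'(g')\rho(g)^{-1}=\rho'\big(\Fr^r(g)g'\Fr^r(g)^{-1}\big)$ for $g\in P(R)$ and $g'\in P^+(R)$. Hence
$$\rho(g)\psi(X)\rho(g)^{-1}=\psi\big(\Ad_{\Fr^r(g)}X\big)\qquad(X\in\fp^+).$$
So the joint kernel of $\psi(\fp^+)$ in $V$ is a $P$-submodule. By \eqref{lift} again, $\fk=\ker\psi$ is stable under $\Ad P$. It has finite codimension in $\g$.

Let $X\in W_a$ with $a\notin p\Gamma$. Since $\fn h\subset\fp$, formula \eqref{ad} shows that $\{z\in Z\mid zX\in\fk\}$ is an ideal. By \eqref{cofinite}, the ideal $I=\{z\in Z\mid z\g\subset\fk\}$ has finite codimension. It is $P$-stable.

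Suppose that $I$ vanishes at a point $\zeta\ne\mathbf1$. Choose $\theta\in\fm$ with $\theta(\zeta)=1$. The substitutions $t_i\mapsto t_i(1+y_i\theta)$, $i\le n$, with nilpotent $y_i$ lie in $P$. Applying them and evaluating at $\zeta$, we see that every element of $I$ has zero Taylor series at $\zeta$. This is absurd, so $I$ contains a power of $\fn$.

Each $X\in\fp^+$ maps $t_i\fm^j$ into $t_i\fm^{j+1}$ for all $i\le d$ and $j\geq0$. Thus $X^{p^j}\in\fm^{p^j}\g\subset I\g$ for large $j$, and $\psi(X)$ is nilpotent. By Engel's theorem the joint kernel of $\psi(\fp^+)$ is nonzero. It is then all of $V$, contradicting $\psi\neq0$.
\end{proof}

Let $\ev:T(\mu,V)\to V$ be the map $t^\nu\otimes v\mapsto v$. By \eqref{tensor} it is a $P$-homomorphism, and it is bijective on each weight space.

\begin{lemma}\label{embed}
Every nontrivial irreducible bounded $\U_\Gamma$-module $M$ embeds in a tensor module.
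\end{lemma}

\begin{proof}
By \eqref{tensor}, the map $t^\nu\otimes v\mapsto t^{p\nu}\otimes v$ is an embedding
\begin{equation}\label{frob}
T(\mu,V)^{(1)}\hookrightarrow T(p\mu,V^{(1)}).
\end{equation}
So by Lemma \ref{twist} we may assume $\g M\ne0$. The group $P$ preserves $\fn$, so $\overline M$ is a $P$-module. Lemmas \ref{point} and \ref{stab} give a surjective $P$-homomorphism $\varphi:M\to V$ onto a finite dimensional irreducible $\GL_n$-module.

Take $\mu\in\supp M$, and define $\Phi:M\to T(\mu,V)$ by $\Phi(v)=t^\nu\otimes\varphi(v)$ for $v\in M_\nu$. Then $\Phi$ commutes with $H$, and $\ev\circ\,\Phi=\varphi$. Since $G_\Gamma=PH$, we get $\ev(g\Phi(v))=\varphi(gv)$ for all $g\in G_\Gamma(R)$. Comparing coefficients, we see that $e^{(r)}_{i,m}\Phi(v)$ and $\Phi(e^{(r)}_{i,m}v)$ have the same image under $\ev$. They have the same weight, so they are equal. Hence $\Phi$ is a nonzero homomorphism, and it is injective.
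\end{proof}

It remains to study the irreducible submodules of $T=T(\mu,V)$.

\begin{proof}[Proof of Theorem \ref{bounded}]
Suppose first that $T^\g=0$. By \eqref{lie}, $(zX)v=z(Xv)$ for $z\in Z$, $X\in\g$ and $v\in T$. So every nonzero submodule $S$ contains the nonzero $Z$-stable submodule $\g S$. A $Z$-stable submodule is determined by a fixed finite set of its weight spaces. Hence minimal nonzero ones exist, and they are precisely the irreducible submodules of $T$.

Let $L$ be one of them. Then $\overline L=L/\fn L=L/\fn\g L$ is a $P$-submodule of the finite dimensional module $\overline T=T/\fn T$, and $\ev(\overline L)=V$. The scalar matrices $s\in\GL_n\subset P$ act on $V$ by a character $\vartheta(s)$, and on $\fm^jT/\fm^{j+1}T$ by $\vartheta(s)s^j$. These characters are pairwise distinct. Therefore the generalized eigenspace $\overline T_\vartheta$ is mapped isomorphically onto $V$ by $\ev$, and $\overline T_\vartheta\subset\overline L$.

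Two distinct irreducible submodules would have a direct sum, and their images in $\overline T$ would intersect trivially. So $L$ is unique. Also $L$ determines $\vartheta$, as the only character occurring in $\overline L$ such that all the others have the form $\vartheta(s)s^j$ with $j>0$. Hence $L$ determines the $\GL_n$-module $V\cong\overline L_\vartheta$. Its support determines $\mu$ modulo $\Gamma$.

Now suppose that $T^\g\ne0$. By \eqref{lie} we may take $\mu\in p\Z_p^d$, and $\mathfrak{gl}_n$ annihilates a nonzero vector of $V$, hence all of $V$. So $(\mu,V)=(p\mu',V'^{(1)})$, where $V'$ and $\mu'+\Gamma$ are uniquely determined. By \eqref{lie} and \eqref{frob},
$$T^\g=t^\mu Z\otimes V\cong T(\mu',V')^{(1)}.$$
Every nonzero submodule of $T$ meets $T^\g$. Indeed, if $\nu\notin p\Z_p^d$, apply to $t^\nu\otimes v$ an element $D(w,a)$ with $(w|\nu)\neq0$ and $\nu+a\in p\Z_p^d$. So the irreducible submodules of $T$ are the twists of those of $T(\mu',V')$.

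We repeat this step as long as possible. It can be repeated indefinitely exactly when $(\mu,V)$ is not admissible, and then every irreducible submodule of $T$ is trivial by Lemma \ref{twist}. For an admissible pair we reach the first case after $r$ steps. Then $T$ has a unique irreducible submodule, which is nontrivial and determines $r$ by Lemma \ref{twist}. So it determines $V$ and $\mu+\Gamma$. Together with Lemma \ref{embed}, this proves the theorem.
\end{proof}

The proof also shows that
\begin{equation}\label{periodic}
\supp L(\mu,V)\text{ is stable under a subgroup of finite index in }\Gamma.
\end{equation}

\begin{proof}[Proof of Corollary \ref{explicit}]
The first assertion was obtained in the last proof. Let $r=0$, and take $\mu\in p\Z_p^d$. We use the following theorem \cite{Sh2,N} about the Jacobson--Witt algebra $W/\fn W$. Its module of tensor fields with values in an irreducible restricted $\mathfrak{gl}_d$-module $V_0$ is irreducible unless $V_0$ is an exterior power of $k^d$. For $1\le i\le d$, the exact $i$-forms are an irreducible module.

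Let $S$ be the space which we assert to be $L=L(\mu,V)$. It is a nonzero $Z$-stable submodule. Indeed, in the second case it is the image of the exterior derivative, which commutes with $G$ because $J_g$ acts on $V_1^{(1)}$ by a matrix over $R\otimes Z$. So $L\subset S$.

By the quoted theorem, $S/\fn S=S_0\otimes V_1$ as a $W$-module, with $S_0$ irreducible and $V_1$ a multiplicity space. Hence $\overline L=S_0\otimes V_1'$ for a subspace $V_1'\subset V_1$. As $\ev(\overline L)=V$, we get $V_1'=V_1$ and $L=S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Lemmas \ref{br} and \ref{key} with $\Gamma=\Lambda$. Until the end of Lemma \ref{half}, $M$ is an irreducible Harish-Chandra $\U$-module with $WM\ne0$ and $\supp M\subset\mu+\Lambda$. The dual module $M^\vee=\bigoplus_\nu M_\nu^*$ is also an irreducible Harish-Chandra module, and $WM^\vee\neq0$.

For $\xi\in\R^d$, call $v\in M$ \emph{$\xi$-finite} if there are $\varepsilon,s_0>0$ such that $W_cv=0$ whenever $\|c-s\xi\|\le\varepsilon s$ for some $s\geq s_0$. For a fixed $g\in G(R)$, the operator $\Ad_g^{-1}$ shifts degrees in $W$ by a bounded amount. Hence the $\xi$-finite vectors form a submodule. Let $\Omega(M)$ be the set of $\xi$ for which this submodule is $M$. For $b\in\Lambda$ put $W[b]=\sum_{\|c-b\|\le p+1}W_c$.

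\begin{lemma}\label{cone}
The set $\Omega(M)$ is an open convex cone that does not contain $0$. If $W[b]$ annihilates a nonzero vector, then $b\in\Omega(M)$.
\end{lemma}

\begin{proof}
The set is open and stable under positive scalars, and it omits $0$ because $WM\ne0$. Let $\xi,\xi'\in\Omega(M)$ and $\|c-s(\xi+\xi')\|\le\varepsilon s/2$. By Lemma \ref{br}, $W_c=[W_a,W_{c-a}]$ for some $a$ with $\|a-s\xi\|\le p$. For large $s$ we then have $\|c-a-s\xi'\|\le\varepsilon s$. So $\xi+\xi'\in\Omega(M)$.

Let $W[b]v=0$ with $v\ne0$. We show by induction on $j\geq1$ that $W_cv=0$ if $\|c-jb\|\le p+j$. Suppose $\|c-(j+1)b\|\le p+j+1$. The $a\in\Lambda$ with $\|a-b\|\le p+1$ and $\|c-a-jb\|\le p+j$ form a box with at least $p$ points on each side. This box meets every coset of $p\Lambda$, so Lemma \ref{br} gives the inductive step. Hence $v$ is $b$-finite.
\end{proof}

Put $\Omega=\Omega(M)\cap(-\Omega(M^\vee))$. For $\nu_0\in\mu+\Lambda$ let
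$$N(\nu_0)=1+d\sum_{\|c\|\le p+1}\dim M_{\nu_0+c}.$$

\begin{lemma}\label{mult}
\begin{itemize}
\item[(a)] If $\nu\in\mu+\Lambda$ and $\nu_0-\nu\notin\Omega$, then $\dim M_\nu\le N(\nu_0)$.
\item[(b)] For $\xi\in\Omega$ there are $\varepsilon,s_0>0$ such that $M_{\mu+b}=0$ whenever $\|b-s\xi\|\le\varepsilon s$ and $s\geq s_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $\dim M_\nu>N(\nu_0)$. Counting dimensions, we find a nonzero vector of $M_\nu$ killed by $W[\nu_0-\nu]$ and a nonzero vector of $M_\nu^*$ killed by $W[\nu-\nu_0]$. Now apply Lemma \ref{cone} to $M$ and $M^\vee$.

(b) For suitable $\varepsilon$ and $s_0$, every such $b$ lies in $\Omega(M)$, and $W[-b]$ kills the finite dimensional space $\sum_{\|c\|\le p+1}M_{\mu+c}^*$. The latter condition implies $W[-b]M_{\mu+b}=0$. If $M_{\mu+b}\ne0$, then $-b\in\Omega(M)$, and so $0\in\Omega(M)$. This contradicts Lemma \ref{cone}.
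\end{proof}

\begin{lemma}\label{half}
If $M$ is not bounded, there is a surjective homomorphism $\ell:\Lambda\to\Z$ that is bounded above on $\supp M-\mu$, and such that $\bigoplus_{\ell(b)=j}M_{\mu+b}$ is bounded for every $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{mult}(a), $\Omega\ne\emptyset$. Choose $\xi\in\Omega\cap\Lambda$ with $\xi+Q\subset\Omega$. Fix $\nu\in\supp M$, put $\nu_0=\nu-2\xi$ and $C=C(N(\nu_0))$, and let
$$\mathcal M=\{m\in p\Lambda\mid jm-\xi\notin\Omega\text{ for all }|j|\le C\}.$$
Let $m\in\mathcal M$, $q\in Q$ and $|j|\le C$. Then $\nu_0-(\nu+q+jm)\notin\Omega$, since otherwise adding $\xi+q$ would give $-jm-\xi\in\Omega$. So by Lemmas \ref{mult}(a) and \ref{key}, $\omega_m$ is not nilpotent on $\sum_{q\in Q}M_{\nu+q}$.

For each of the finitely many systems $\gamma$ of joint eigenvalues of the $\omega_m$, $m\in p\Lambda$, on this space, let $\Lambda_\gamma$ be the group generated by $\{m\mid\gamma(m)\ne0\}$. A weight vector that is a joint eigenvector for $\gamma$ is not killed by any product of operators $h_{\pm m}$ with $\gamma(m)\neq0$. Hence $\supp M$ contains a coset of $\Lambda_\gamma$. By Lemma \ref{mult}(b), the subspace $\R\Lambda_\gamma$ does not meet $\Omega$. Thus
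\begin{equation}\label{cover}
\mathcal M\text{ lies in a finite union of subspaces that do not meet }\Omega.
\end{equation}

Every point of $p\Lambda$ outside $\overline\Omega\cup(-\overline\Omega)$ belongs to $\mathcal M$. The lattice points of a nonempty open cone do not lie in finitely many proper subspaces. So \eqref{cover} forces $\overline\Omega\cup(-\overline\Omega)=\R^d$. Since $\Omega$ is an open convex cone that omits $0$, it is an open half-space $\{\ell>0\}$.

Now $\mathcal M=\{m\in p\Lambda\mid C|\ell(m)|\le\ell(\xi)\}$, and \eqref{cover} gives $\mathcal M\subset\ker\ell$. Therefore $\ell(\Lambda)$ is discrete, and we may normalize so that $\ell(\Lambda)=\Z$. By Lemma \ref{mult}(a), the multiplicities $\dim M_{\mu+b}$ are bounded on each set $\{\ell(b)\geq j\}$.

Finally, fix $b_0\in\Lambda$ with $\ell(b_0)=1$, and let $\mu+b\in\supp M$. Choose $m\in p\Lambda\cap\ker\ell$ so that $b+m$ is at a distance from $\ell(b)b_0$ that is bounded independently of $b$. The multiplicities are bounded on the lines $\mu+b+q+\Z m$, $q\in Q$. So Lemma \ref{key} gives $\mu+b+q+m\in\supp M$ for some $q\in Q$. By Lemma \ref{mult}(b), applied to $b_0$, the integer $\ell(b)$ is bounded above.
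\end{proof}

The next lemma gives the converse. It is a modular counterpart of the finiteness theorem of \cite{BB}, with periodicity in place of polynomial dependence. Let $\ker\ell=\Gamma=\Z^{d-1}\times0$. The \emph{part of depth $j$} of $\LL_\ell(E)$ is the sum of the weight spaces on which $\ell$ is $j$ less than on $E$.

\begin{lemma}\label{finite}
If $E$ is a submodule of a tensor module $T$ over $\U^0$, then the part of depth $j$ of $\LL_\ell(E)$ is bounded for every $j$.
\end{lemma}

\begin{proof}
A vector of depth $j$ in the induced module vanishes in $\LL_\ell(E)$ exactly when it is killed by all monomials of $\ell$-degree $j$ in the generators of $\U^+$. So $\LL_\ell(E)\subset\LL_\ell(T)$, and we may assume $E=T$.

Let $j\geq1$. The part of depth $j$ is spanned by the vectors $e^{(r_1)}_{i_1,b_1}\cdots e^{(r_s)}_{i_s,b_s}v$ with $v\in T$, $r_\iota\geq1$, $\ell(b_\iota)<0$ and $\sum r_\iota\ell(b_\iota)=-j$. Fix $r$ with $p^r>j$.

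\smallskip
\noindent{\bf Claim:} For $m_1,\dots,m_s\in p^r\Gamma$ and $m=\sum r_\iota m_\iota$, we have in $\LL_\ell(T)$
$$e^{(r_1)}_{i_1,b_1+m_1}\cdots e^{(r_s)}_{i_s,b_s+m_s}\,v=e^{(r_1)}_{i_1,b_1}\cdots e^{(r_s)}_{i_s,b_s}\,(t^mv).$$

It suffices to check this after applying a monomial $Y$ of $\ell$-degree $j$ in the generators of $\U^+$. Such a $Y$ is a coefficient of a product $g_+$ of elements $x_{i,c}(y'_\kappa)$ with $\ell(c)>0$, in distinct variables $y'_\kappa$. Put $g_-=x_{i_1,b_1}(y_1)\cdots x_{i_s,b_s}(y_s)$. All exponents that matter are at most $j$. So we may work over the quotient $R$ of $k[y_\iota,y'_\kappa]$ by the $p^r$-th powers of the variables.

Write $g_+g_-=g'_-g_0g'_+$ with factors in $G^-(R)$, $G^0(R)$ and $G^+(R)$. The component of $g_+g_-v$ of depth $0$ is $g_0v$.

Every element of $R_+\otimes A$ has zero $p^r$-th power, so $G(R)$ fixes $t^c$ for all $c\in p^r\Lambda$. Let $\tau$ be the $A$-algebra automorphism of $R\otimes A$ that sends $y_\iota$ to $t^{m_\iota}y_\iota$ and fixes the $y'_\kappa$. Conjugation by $\tau$ is then an automorphism of $G(R)$, and it replaces each $\epsilon_i$ by $\tau(\epsilon_i)$. It preserves $G^\pm(R)$ and $G^0(R)$, fixes $g_+$, and replaces $b_\iota$ by $b_\iota+m_\iota$ in $g_-$.

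Moreover $\tau$ commutes with the derivations $t_i\frac{\partial}{\partial t_i}$. So \eqref{tensor} shows that $(\tau g_0\tau^{-1})v$ is obtained from $g_0v$ by substituting $t^{m_\iota}y_\iota$ for $y_\iota$. It also shows that $g_0$ commutes with multiplication by $t^m$. Comparing the coefficients that correspond to $Y$ and $y_1^{r_1}\cdots y_s^{r_s}$, we get the Claim.

\smallskip
Hence only finitely many $b_\iota$ are needed. The part of depth $j$ is therefore the sum of the images of the bounded module $T$ under finitely many homogeneous operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounded modules are given by Theorem \ref{bounded}. Let $M$ be an unbounded irreducible Harish-Chandra module. The conclusion of Lemma \ref{half} is preserved by Frobenius twists, so it holds for $M$ by Lemma \ref{twist}.

Let $E$ be the sum of the weight spaces on which $\ell$ is maximal. It is a bounded $\U^0$-module on which $G^+$ acts trivially. For $0\ne v\in E$ we have $M=\U^-\U^0v$, so $E=\U^0v$. Thus $E$ is irreducible and $M\cong\LL_\ell(E)$. Since $M$ is nontrivial, so is $E$.

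Conversely, each module in (c) is an irreducible Harish-Chandra module by Theorem \ref{bounded} and Lemma \ref{finite}. It is nontrivial, and its support lies in a half-space. By \eqref{periodic} it is not bounded.

By \eqref{periodic} applied to $E$, a surjective homomorphism $\Lambda\to\Z$ that is bounded above on a translate of the support of $\LL_\ell(E)$ must be $\pm\ell$. If $-\ell$ were bounded above, Lemma \ref{finite} would make the module bounded. So the module determines $\ell$, and hence $E$.
\end{proof}

\section{Proof of Theorem \ref{vir}}

Let $d=1$ and $u=1$, and let $M$ be a nontrivial irreducible Harish-Chandra $\widetilde\U$-module. By Schur's lemma the central subgroup acts by a character. By Lemma \ref{twist} we may assume $\Vir M\neq0$.

The central term of the bracket occurs only in degree $0$, and it vanishes on the $e_m$ with $p\mid m$. So these elements $h_m=e_m$ still commute, and \eqref{ad} holds for $p\nmid a$. For $z,z'\in Z$ we have
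\begin{equation}\label{central}
[ze_a,z'e_{-a}]=-2a\,zz'e_0+\tfrac{a^3-a}{6}\,(zz')_0\,\mathbf c,
\end{equation}
where $(zz')_0$ is the constant term. Taking $a=1$ and $a=2$, we get two facts.
\begin{itemize}
\item[(i)] Lemma \ref{br} holds for the homogeneous components of $\Vir$, provided that in degree $0$ we add the brackets coming from two cosets of $p\Z$.
\item[(ii)] A subalgebra that contains $Ie_{\pm1}$ and $Ie_{\pm2}$, for a nonzero ideal $I\subset Z$, contains $\mathbf c$.
\end{itemize}

By (i), the proofs of Lemmas \ref{cone} and \ref{mult} apply to $M$, with $N(\nu_0)$ doubled. If $M$ is unbounded, then $\Omega$ is a half-line. By Lemma \ref{mult}(b) the support is bounded on one side, so $M$ is a highest or lowest weight module.

Let $M$ be bounded. Lemmas \ref{key} and \ref{eigen} involve only \eqref{ad} and brackets of degree prime to $p$, so they hold for $M$. For the same reason, the proof of Lemma \ref{local} gives a nonzero ideal $I$ with $f(Ie_aM)=0$ for $a=\pm1,\pm2$. By (ii), $f(\mathbf cM)=0$, so the scalar $\mathbf c$ is zero on $M$.

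Thus $M$ is a restricted $W$-module, and $\widetilde G$ acts on the operators from $W$ by conjugation through $G$. Lemmas \ref{local} and \ref{point} now hold with the same proofs. So $M$ has a finite dimensional irreducible quotient $V$ as a module over the preimage $\widetilde P$ of $P$.

Apply the proof of Lemma \ref{stab} to $V$ and the preimage $\widetilde P^+$ of $P^+$. If $\widetilde P^+$ acts nontrivially, we obtain a nonzero $\psi$ whose kernel is $\widetilde P$-stable and of finite codimension. As before, the kernel contains $Ie_a$ for $a=\pm1,\pm2$ and some nonzero ideal $I$. By (ii) it contains $\mathbf c$. So $\psi$ factors through $\fp^+$, and the rest of that proof gives $\psi=0$, a contradiction.

Hence $\widetilde P^+$ acts trivially on $V$. It contains the central subgroup, whose character on $M$ is therefore trivial. So $M$ is a $\U$-module, and Theorem \ref{bounded} completes the proof. \qed

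\begin{thebibliography}{JLM}
\bibitem[BB]{BB} S. Berman, Y. Billig, Irreducible representations for toroidal Lie algebras, J. Algebra 221 (1999), 188--231.
\bibitem[B]{B} Y. Billig, Jet modules, Canad. J. Math. 59 (2007), 712--729.
\bibitem[BF]{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.
\bibitem[Bo]{Bo} R. E. Borcherds, The fake monster formal group, Duke Math. J. 100 (1999), 139--165.
\bibitem[DL]{DL} G. Dhillon, I. Losev, Affine Harish-Chandra center in positive characteristic, arXiv:2609.23560.
\bibitem[DR]{DR} C. Dong, L. Ren, Vertex operator algebras associated to the Virasoro algebra over an arbitrary field, arXiv:1308.0087.
\bibitem[E]{E} S. Eswara Rao, Partial classification of modules for Lie algebra of diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45 (2004), 3322--3333.
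\bibitem[JM]{JM} D. Jakeli\'c, A. Moura, Finite-dimensional representations of hyper loop algebras, Pacific J. Math. 233 (2007), 371--402.
\bibitem[J]{J} J. C. Jantzen, Representations of algebraic groups, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[JLM]{JLM} X. Jiao, H. Li, Q. Mu, Modular Virasoro vertex algebras and affine vertex algebras, arXiv:1711.00985.
\bibitem[La]{La} T. A. Larsson, Conformal fields: a class of representations of Vect$(N)$, Internat. J. Modern Phys. A 7 (1992), 6493--6508.
\bibitem[LZ]{LZ} G. Liu, K. Zhao, Classification of irreducible bounded weight modules over the derivation Lie algebras of quantum tori, arXiv preprint, 2015.
\bibitem[M]{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.
\bibitem[MZ]{MZ} V. Mazorchuk, K. Zhao, Supports of weight modules over Witt algebras, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 155--170.
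\bibitem[N]{N} D. K. Nakano, Projective modules over Lie algebras of Cartan type, Mem. Amer. Math. Soc. 98 (1992), no. 470.
\bibitem[Se]{Se} M. Severitt, The representation ring of the structure group of the relative Frobenius morphism, Dissertation, Universit\"at Bielefeld, 2010.
\bibitem[Sh1]{Sh1} G. Shen, Graded modules of graded Lie algebras of Cartan type, I, Sci. Sinica Ser. A 29 (1986), 570--581.
\bibitem[Sh2]{Sh2} G. Shen, Graded modules of graded Lie algebras of Cartan type, III, Chinese Ann. Math. Ser. B 9 (1988), 404--417.
\end{thebibliography}

\end{document}
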